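\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title{A short proof of the large deviation principle for Markov jump processes in locally periodic environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider jump Markov processes generated by convolution type operators with a rapidly oscillating locally periodic coefficient, and give a short self-contained proof of the path space large deviation principle of Piatnitski, Pirogov and Zhizhina. The periodic spectral problems enter only through the growth rate of their semigroups. The lower bound follows from Fenchel's inequality and an exponential tilt proportional to the deviation of the process from the target curve, so no smoothness or strict convexity of the Hamiltonian is needed. We also remove the non-degeneracy assumption on the kernel, and determine exactly which starting points are admissible when the coefficient is merely measurable in the fast variables.
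\end{abstract}

\section{Introduction}

Our purpose is to give a simple proof of the large deviation principle for the jump Markov processes in $\R^d$ with generators
\begin{equation}\label{gen}
A^\eps u(x)=\frac1{\eps^{d+1}}\int_{\R^d}a\Big(\frac{x-y}\eps\Big)\Lambda\Big(x,y,\frac x\eps,\frac y\eps\Big)\big(u(y)-u(x)\big)\,dy .
\end{equation}
Here $\eps>0$ is a small parameter, $a$ is a probability density with super exponential decay, and $\Lambda$ is a positive bounded function that is periodic in its last two arguments. The rate function is $\int_0^TL(\gamma,\dot\gamma)\,dt$, where $L(x,\cdot)$ is the Legendre transform of the spectral bound $H(x,\cdot)$ of a family of operators on the torus.

This result is due to Piatnitski, Pirogov and Zhizhina \cite[Theorem 6.1]{PPZ}. (The numbering and our comments refer to the preprint of June 2020.) Its main difficulty is that the cell operator may have no principal eigenvalue. Then $H$ has a flat part, and the G\"artner--Ellis theorem does not give the full lower bound. The proof in \cite{PPZ} starts with the periodic case. It uses the Krein--Rutman theory, obtains strict convexity of the principal eigenvalue from the homogenization results of \cite{PZ}, and treats the non-exposed points of $L$ separately. Slowly varying media are handled by comparison with processes with independent increments, and the general case is obtained by combining the two arguments.

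Large deviations for systems with coupled slow and fast motions were studied in \cite{Ver}, \cite{Kif} and many other works. An approach through viscosity solutions was developed in \cite{FK} and applied to slow-fast systems in \cite{KS}; it rests on a comparison principle for the limit equation. For operators close to \eqref{gen} with continuous coefficients, viscosity methods were used in \cite{PR} to find the limit of the edge of the spectrum. In \cite{BB} large deviation principles are deduced from the asymptotics of conditional exponential moments, with a change of measure in the lower bound.

In the present paper the locally periodic case is treated directly. We first show that over a time $h=\eps R$, with $R$ large and fixed, the increment $\Delta X$ of the process satisfies
$$
\E_x\,e^{\lambda\cdot\Delta X/\eps}\approx e^{hH(x,\lambda)/\eps}.
$$
Both bounds come from multiplying these relations along a time grid. For the upper bound $\lambda$ is deterministic, as usual. For the lower bound near a curve $\gamma$ we take $\lambda=-\beta(X-\gamma)$ with a large constant $\beta$. Then, formally,
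\begin{align*}
\int_0^t\lambda\cdot dX-\int_0^t H\,ds&=-\frac\beta2|X(t)-\gamma(t)|^2+\int_0^t(\lambda\cdot\dot\gamma-H)\,ds\\
&\le-\frac\beta2|X(t)-\gamma(t)|^2+\int_0^tL\,ds .
\end{align*}
The exponential of $\eps^{-1}$ times the left-hand side has mean about one. Paths that stray from $\gamma$ contribute almost nothing to this mean, so the remaining paths must have probability at least about $\exp(-\eps^{-1}\int L)$. Since Fenchel's inequality holds for every $\lambda$, we never have to solve $\nabla_\lambda H=\dot\gamma$. The proof uses no eigenfunctions, no convexity or differentiability of $H$, and no previously known large deviation theorem.

Several of the ingredients are borrowed. Steering by the current deviation and estimating the squared distance is the idea of Blackwell's approachability theorem \cite{Bla}, and quadratic penalization is standard in the viscosity approach \cite{FK}. Upper bounds by exponential martingales are classical, see \cite{Wen}, \cite{Puh}. Time rescaling of the target curve and polygonal approximation are familiar from \cite{DE}, \cite{DZ}. The skewed generator is taken from \cite{PPZ}, and the positivity of its powers was observed in \cite{PZ}.

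Section \ref{s_setup} lists the assumptions and constructs the process. Section \ref{s_frozen} is devoted to the periodic environment obtained by freezing the slow variables. In Section \ref{s_step} we estimate the exponential moments over one time step. The main theorem is stated and proved in Section \ref{s_ldp}.

\section{Problem setup}\label{s_setup}

We assume that, for some $C_a,c_a>0$ and $p>1$,
\begin{equation}\label{ass_a}
0\le a(z)\le C_ae^{-c_a|z|^p},\qquad \int_{\R^d}a(z)\,dz=1 .
\end{equation}
The function $\Lambda(x,y,\xi,\eta)$ is Borel measurable, $\mathbb Z^d$-periodic in $\xi$ and in $\eta$, and
\begin{equation}\label{ass_b}
0<\Lambda^-\le\Lambda\le\Lambda^+<\infty .
\end{equation}
It is continuous in the slow variables uniformly with respect to the fast ones:
\begin{equation}\label{ass_c}
\sup_{\xi,\eta}|\Lambda(x',y',\xi,\eta)-\Lambda(x,y,\xi,\eta)|\to0\quad\text{as }(x',y')\to(x,y).
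\end{equation}
This continuity is automatically uniform on compact sets. In \cite{PPZ} it is also assumed that $a$ charges every half-space $\{z\cdot\alpha>0\}$. We do not need that condition.

We construct the process by thinning. Let $s_1<s_2<\dots$ be a Poisson process of rate $\Lambda^+$, let $z_i$ have density $a(-z)$, and let $w_i$ be uniform on $[0,\Lambda^+]$, all of these being independent. The process $X^\eps_x$ starts at $x$ and may jump only at the times $\eps s_i$. At such a time it moves from its current position $y$ to $y+\eps z_i$ if
\begin{equation}\label{rule}
w_i\le\Lambda\big(y,\,y+\eps z_i,\,y/\eps,\,y/\eps+z_i\big),
\end{equation}
and stays at $y$ otherwise. Its generator is \eqref{gen}. The compound Poisson process $V(s)=\sum_{s_i\le s}|z_i|$ has all exponential moments by \eqref{ass_a}, and
\begin{equation}\label{dom}
|X_x^\eps(\eps s')-X_x^\eps(\eps s)|\le\eps\big(V(s')-V(s)\big),\qquad s\le s' .
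\end{equation}

\section{Environment with frozen slow variables}\label{s_frozen}

\subsection{The skewed generator}

For $x,\lambda\in\R^d$ define an operator on periodic functions by $A_{x,\lambda}=K_{x,\lambda}-G(x,\cdot)$, where
\begin{align*}
K_{x,\lambda}f(\xi)&=\int_{\R^d}a(-z)\Lambda(x,x,\xi,\xi+z)e^{\lambda\cdot z}f(\xi+z)\,dz,\\
G(x,\xi)&=\int_{\R^d}a(-z)\Lambda(x,x,\xi,\xi+z)\,dz\ \in[\Lambda^-,\Lambda^+].
\end{align*}
By \eqref{ass_a}--\eqref{ass_c}, $K_{x,\lambda}$ is an integral operator on the unit torus $\T^d$ with a non-negative kernel. This kernel is bounded uniformly in $x$ for bounded $\lambda$, and it depends continuously on $(x,\lambda)$ in the supremum norm. Hence $A_{x,\lambda}$ is bounded, and norm continuous in $(x,\lambda)$, both in $L^2(\T^d)$ and in the space of bounded Borel functions.

As in \cite{PPZ}, the Hamiltonian and the Lagrangian are
$$
H(x,\lambda)=\max\{\operatorname{Re}\nu:\ \nu\in\sigma(A_{x,\lambda})\},\qquad
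L(x,\zeta)=\sup_{\lambda\in\R^d}\{\lambda\cdot\zeta-H(x,\lambda)\},
$$
where $\sigma$ is the spectrum in $L^2(\T^d)$. Write $\|\cdot\|_2$ for the norm, and for the operator norm, in this space. We omit the indices $x,\lambda$ when they are fixed. The spectral mapping theorem and the spectral radius formula give
\begin{equation}\label{gelfand}
e^{tH}\le\|e^{tA}\|_2,\qquad \lim_{t\to\infty}t^{-1}\log\|e^{tA}\|_2=H .
\end{equation}

Let $Y_{x,\xi}$ be the process that starts at $\xi$ and at time $s_i$ moves from $\eta$ to $\eta+z_i$ if $w_i\le\Lambda(x,x,\eta,\eta+z_i)$. Set
$$
u(t,\xi)=\E\,e^{\lambda\cdot(Y_{x,\xi}(t)-\xi)},\qquad m(t)=\inf_\xi u(t,\xi).
$$
The function $u$ is periodic in $\xi$ and is bounded by $\E e^{|\lambda|V(t)}$. Conditioning on the first jump gives
\begin{equation}\label{duhamel}
u(t,\xi)=e^{-tG(\xi)}+\int_0^te^{-(t-s)G(\xi)}\,\big(Ku(s,\cdot)\big)(\xi)\,ds .
\end{equation}
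This is Duhamel's equation for $A=K-G$, so $u(t,\cdot)=e^{tA}1$. In particular $u\ge e^{-tG}\ge e^{-t\Lambda^+}$.

\subsection{The growth of the semigroup}

Throughout this subsection $|\lambda|\le\rho$. The constants $c,C>0$ depend on $\rho$, but not on $x$, $\lambda$, $\xi$ or $t$. Inequalities between operators refer to their action on non-negative functions. Since $A+\Lambda^+\ge K\ge0$, we have $e^{tA}\ge e^{-t\Lambda^+}e^{tK}\ge0$.

\begin{lemma}\label{l_doeblin}
For every bounded Borel $f\ge0$ and every $\xi$ we have $e^Af(\xi)\ge c\int_{\T^d}f$.
\end{lemma}

\begin{proof}
Put $b(z)=\Lambda^-a(-z)e^{-\rho|z|}$. Since $b\in L^1\cap L^2$, the convolution $b*b$ is continuous, and it is positive on some open ball $B$. Then $b^{*2j}$ is continuous and positive on $jB$, which contains a closed unit cube if $j$ is large. For such $j$,
$$
K^{2j}f(\xi)\ge\int_{\R^d} b^{*2j}(z)f(\xi+z)\,dz\ge c\int_{\T^d}f .
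$$
It remains to note that $e^A\ge e^{-\Lambda^+}K^{2j}/(2j)!$.
\end{proof}

\begin{lemma}\label{l_growth}
We have $t^{-1}\log m(t)\to H$ as $t\to\infty$, and $G\ge-H$ almost everywhere. Moreover, for all $t\ge0$ and all $\xi$,
\begin{equation}\label{growth}
u(t,\xi)\le C(1+t)e^{t\max\{H,\,-G(\xi)\}},\qquad \|e^{tA}\|_2\le C(1+t)e^{tH}.
\end{equation}
\end{lemma}

\begin{proof}
Positivity of $e^{tA}$ gives $m(t+s)\ge m(t)m(s)$. By Fekete's lemma the limit $\mu=\lim t^{-1}\log m(t)$ exists, and $m(t)\le e^{\mu t}$. Since $m(t)\le\|e^{tA}1\|_2$, we have $\mu\le H\le C$. Lemma \ref{l_doeblin} now yields
\begin{equation}\label{mean}
\int_{\T^d}e^{-tG}\,d\xi\le\int_{\T^d}u(t,\xi)\,d\xi\le c^{-1}m(t+1)\le Ce^{\mu t}.
\end{equation}
Letting $t\to\infty$, we see that $G\ge-\mu$ almost everywhere. The kernel of $K$ is bounded, so \eqref{mean} gives $Ku(s,\cdot)\le Ce^{\mu s}$. By \eqref{duhamel},
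\begin{equation}\label{pointwise}
u(t,\xi)\le C(1+t)e^{t\max\{\mu,\,-G(\xi)\}} .
\end{equation}

The function $u^*(t,\cdot)=e^{tA^*}1$ has the same integral as $u(t,\cdot)$, and it satisfies \eqref{duhamel} with $K^*$ in place of $K$. So it obeys \eqref{pointwise} too, and $u,u^*\le C(1+t)e^{\mu t}$ almost everywhere. For bounded $f$ the Cauchy--Schwarz inequality gives $|e^{tA}f|^2\le u\cdot e^{tA}|f|^2$. Hence
$$
\|e^{tA}f\|_2^2\le C(1+t)e^{\mu t}\int_{\T^d}u^*|f|^2\,d\xi\le\big(C(1+t)e^{\mu t}\big)^2\|f\|_2^2 .
$$
By \eqref{gelfand} this implies $H\le\mu$. Thus $\mu=H$, and all the assertions follow.
\end{proof}

\subsection{Properties of the Hamiltonian}

\begin{proposition}\label{p_H}
{\rm(i)} The function $H$ is continuous, and $H(x,0)=0$. In particular $L\ge0$.

{\rm(ii)} There is a Borel null set $\mathcal N\subset\T^d$ such that $G(x,\xi)\ge L(x,0)$ for all $x\in\R^d$ and all $\xi\notin\mathcal N$.

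{\rm(iii)} Let $\theta\in(0,1)$ and let $Q\subset\R^d$ be compact. If $r>0$ is small enough, then
\begin{equation}\label{compare}
H(y,\lambda)\ge\theta H(x,\lambda)-2(1-\theta)\Lambda^+
\end{equation}
for all $x\in Q$, $|y-x|\le2r$ and all $\lambda\in\R^d$.
\end{proposition}

\begin{proof}
(i) By \eqref{gelfand} and \eqref{growth}, $H$ is the locally uniform limit of the continuous functions $t^{-1}\log\|e^{tA_{x,\lambda}}\|_2$. For $\lambda=0$ we have $u\equiv1$, so $H=0$.

(ii) By Lemma \ref{l_growth} there is a null set outside which $G(x,\xi)\ge-H(x,\lambda)$ for all $(x,\lambda)$ in a countable dense set. By continuity the inequality extends to all $(x,\lambda)$. Take the supremum over $\lambda$.

(iii) For small $r$ we have $|\Lambda(y,y,\cdot,\cdot)-\Lambda(x,x,\cdot,\cdot)|\le(1-\theta)\Lambda^-$. Then $K_{y,\lambda}\ge\theta K_{x,\lambda}$ and $2\Lambda^+-G(y,\cdot)\ge\theta(2\Lambda^+-G(x,\cdot))$, so that
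$$
A_{y,\lambda}+2\Lambda^+\ge\theta(A_{x,\lambda}+2\Lambda^+)\ge0 .
$$
Comparing the exponential series, we get $e^{2\Lambda^+t}m_{y,\lambda}(t)\ge e^{2\Lambda^+\theta t}m_{x,\lambda}(\theta t)$. Now \eqref{compare} follows from Lemma \ref{l_growth}.
\end{proof}

\section{Locally periodic environment on a short time interval}\label{s_step}

\begin{proposition}\label{p_step}
For any $\rho,\kappa>0$ there are $R,S,\eps_0>0$ such that, for $\eps<\eps_0$ and $|x|,|\lambda|\le\rho$, the increment $\Delta=(X^\eps_x(\eps R)-x)/\eps$ satisfies
\begin{align}
\E\big[e^{\lambda\cdot\Delta};\,V(R)\le S\big]&\ge\exp\big\{R\,(H(x,\lambda)-\kappa)\big\},\label{step_low}\\
\E\,e^{\lambda\cdot\Delta}&\le\exp\big\{R\,(\max\{H(x,\lambda),-G(x,x/\eps)\}+\kappa)\big\}.\label{step_up}
\end{align}
\end{proposition}

\begin{proof}
The functions $2^{-n}\log m_{x,\lambda}(2^n)$ are continuous in $(x,\lambda)$. They increase with $n$, because $m(2t)\ge m(t)^2$, and their limit $H$ is continuous. By Dini's theorem the convergence is uniform for $|x|,|\lambda|\le\rho$. In view of \eqref{growth}, we can therefore fix $R=2^n$ such that
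$$
e^{R(H-\kappa/2)}\le u(R,\xi)\le e^{R(\max\{H,-G(\xi)\}+\kappa/2)}\qquad\text{for all $\xi$ and all }|x|,|\lambda|\le\rho .
$$
Since $u(R,\xi)\ge e^{-R\Lambda^+}$, it suffices to make the left-hand sides of \eqref{step_low} and \eqref{step_up} uniformly close to
$$
u(R,x/\eps)=\E e^{\lambda\cdot\Delta'},\qquad\text{where }\Delta'=Y_{x,x/\eps}(R)-x/\eps .
$$
As $|\Delta|,|\Delta'|\le V(R)$, each of them differs from $\E e^{\lambda\cdot\Delta'}$ by at most
\begin{equation}\label{error}
\E\big[e^{\rho V(R)};\,V(R)>S\big]+e^{\rho S}\,\PP\{\Delta\ne\Delta',\ V(R)\le S\}.
\end{equation}
Fix $S$ so large that the first term is as small as required.

Now condition on all the $(s_i,z_i)$, and suppose that $V(R)\le S$. For $s_i\le R$, both slow arguments in \eqref{rule} lie within $\eps S$ of $x$. Hence, as long as $X^\eps_x(\eps s)=\eps Y_{x,x/\eps}(s)$, the two processes compare $w_i$ with thresholds that differ by at most some $\omega_\eps$. By \eqref{ass_c}, $\omega_\eps\to0$ uniformly in $|x|\le\rho$. The conditional probability that the processes first separate at a given $s_i\le R$ is thus at most $\omega_\eps/\Lambda^+$. The expected number of such $s_i$ is $R\Lambda^+$. So the second term in \eqref{error} is at most $e^{\rho S}R\,\omega_\eps$, which tends to zero.
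\end{proof}

\section{Large deviation principle in the path space}\label{s_ldp}

Fix $T>0$ and $x_0\in\R^d$, and write $X=X^\eps_{x_0}$. Let $\mathbf D=\mathbf D([0,T];\R^d)$ carry the Skorokhod topology, and let $\|\cdot\|$ be the uniform norm on $[0,T]$. Denote by $\mathcal A$ the set of absolutely continuous curves with $\gamma(0)=x_0$, and put
$$
I(\gamma)=\begin{cases}\displaystyle\int_0^TL(\gamma(t),\dot\gamma(t))\,dt,&\gamma\in\mathcal A,\\[2mm] +\infty,&\gamma\in\mathbf D\setminus\mathcal A.\end{cases}
$$

\begin{theorem}\label{t_main}
Assume \eqref{ass_a}--\eqref{ass_c}. Then $I$ has compact sublevel sets, and
\begin{equation}\label{LB}
\liminf_{\eps\to0}\eps\log\PP\{X\in\mathcal O\}\ge-\inf_{\mathcal O}I\qquad\text{for all open }\mathcal O\subset\mathbf D .
\end{equation}
If $\inf_\xi G(x_0,\xi)=\operatorname{ess\,inf}_\xi G(x_0,\xi)$, then also
\begin{equation}\label{UB}
\limsup_{\eps\to0}\eps\log\PP\{X\in\mathcal C\}\le-\inf_{\mathcal C}I\qquad\text{for all closed }\mathcal C\subset\mathbf D .
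\end{equation}
More precisely, \eqref{UB} holds if and only if
\begin{equation}\label{start}
\liminf_{\eps\to0}G(x_0,x_0/\eps)\ge L(x_0,0).
\end{equation}
The same statements hold for Borel sets that are open, respectively closed, in the uniform norm.
\end{theorem}

\begin{remark}
The equality $\inf G=\operatorname{ess\,inf}G$ is a tacit convention of \cite[Section 4.2]{PPZ}, where $-\min G$ is identified with the edge of the essential spectrum in $L^2(\T^d)$. By Proposition \ref{p_H}(ii) it implies \eqref{start}. Thus Theorem \ref{t_main} contains \cite[Theorem 6.1]{PPZ}, together with its periodic and slowly varying special cases. For an arbitrary Borel $\Lambda$, condition \eqref{start} can be secured for all $x_0$ by setting $\Lambda=\Lambda^+$ for $\xi\in\mathcal N$. This changes neither $H$ nor the operator $A^\eps$ in $L^2(\R^d)$.

Some such convention is unavoidable. Let $x_0=0$ and $\int za(z)\,dz\ne0$, and let $\Lambda=1$ for $\xi\notin\mathbb Z^d$ and $\Lambda=\alpha>0$ for $\xi\in\mathbb Z^d$. Then $H=\int a(-z)e^{\lambda\cdot z}dz-1$, so $L(0,0)$ is positive and independent of $\alpha$. Condition \eqref{start} fails for $\alpha<L(0,0)$.
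\end{remark}

In the proof we use the grid $t_k=kh$ with $h=\eps R$, where $R$ will be supplied by Proposition \ref{p_step}. We write $X_k=X(t_k)$, and $\mathcal F_k$ is the $\sigma$-algebra generated by the triples $(s_i,z_i,w_i)$ with $s_i\le kR$. By the Markov property, \eqref{step_low} and \eqref{step_up} apply conditionally on $\mathcal F_k$, with $x=X_k$ and any $\mathcal F_k$-measurable $\lambda$, on the event $\{|X_k|\le\rho,\ |\lambda|\le\rho\}$.

\subsection{The lower bound}

\begin{proposition}\label{p_low}
If $I(\gamma)<\infty$ and $\delta>0$, then
$$
\liminf_{\eps\to0}\eps\log\PP\{\|X-\gamma\|<\delta\}\ge-I(\gamma).
$$
\end{proposition}

\begin{proof}
We first slow the curve down, in order to absorb the dependence of $H$ on $x$. Let $\varphi(t)=\gamma(\theta t)$ for $0\le t\le T/\theta$, where $\theta<1$ is so close to $1$ that $\|\varphi-\gamma\|<\delta/2$. Take $r<\delta/2$ as in Proposition \ref{p_H}(iii) with $Q=\gamma([0,T])$. By \eqref{compare} and the definition of $L$, for almost every $t$, all $\lambda$ and all $y$ with $|y-\varphi(t)|\le2r$,
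\begin{equation}\label{fenchel}
\lambda\cdot\dot\varphi(t)-H(y,\lambda)\le\ell(t):=\theta L(\gamma(\theta t),\dot\gamma(\theta t))+2(1-\theta)\Lambda^+ .
\end{equation}
Here $\ell\ge0$, and $I_\theta:=\int_0^{T/\theta}\ell\,dt$ tends to $I(\gamma)$ as $\theta\to1$.

Define $\beta$ by $\beta r^2/2=I_\theta+T$. Take $R,S$ from Proposition \ref{p_step} with $\rho=\|\gamma\|+r+\beta r$ and an arbitrary $\kappa\in(0,1)$. Let $n=\lceil T/h\rceil$, so that $t_n\le T/\theta$ for small $\eps$, and set
$$
Z_k=X_k-\varphi(t_k),\qquad\lambda_k=-\beta Z_k,\qquad\tau=n\wedge\min\{k:|Z_k|>r\}.
$$
With $E_k=\{V((k+1)R)-V(kR)\le S\}$, consider
$$
W=\prod_{k<\tau}\mathbf 1_{E_k}\exp\Big\{\frac1\eps\Big[\lambda_k\cdot(X_{k+1}-X_k)-hH(X_k,\lambda_k)+h\kappa\Big]\Big\}.
$$
The event $\{k<\tau\}$ belongs to $\mathcal F_k$, and on it $|X_k|,|\lambda_k|\le\rho$. By \eqref{step_low}, on this event the $k$-th factor has conditional mean at least one. Therefore
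\begin{equation}\label{EW}
\E W\ge1 .
\end{equation}

Next we bound $W$ path by path on $\{W\ne0\}$. Below, $o(1)$ denotes deterministic quantities that tend to zero with $\eps$. Put $\varphi_k=\varphi(t_k)$, and split $X_{k+1}-X_k$ into the increments of $Z$ and of $\varphi$. Since $Z_0=0$,
$$
\sum_{k<\tau}\lambda_k\cdot(Z_{k+1}-Z_k)=-\frac\beta2|Z_\tau|^2+\frac\beta2\sum_{k<\tau}|Z_{k+1}-Z_k|^2 .
$$
By \eqref{dom}, the last sum is at most
$$
2n(\eps S)^2+2\max_{k<n}|\varphi_{k+1}-\varphi_k|\int_0^T|\dot\gamma|\,dt=o(1).
$$
For small $\eps$, $k<\tau$ and $t\in[t_k,t_{k+1}]$ we have $|X_k-\varphi(t)|\le2r$. So \eqref{fenchel} gives
$$
\sum_{k<\tau}\big[\lambda_k\cdot(\varphi_{k+1}-\varphi_k)-hH(X_k,\lambda_k)\big]\le\int_0^{t_\tau}\ell\,dt\le I_\theta .
$$
Adding these estimates, we obtain
\begin{equation}\label{pathwise}
\eps\log W\le I_\theta+\kappa T-\frac\beta2|Z_\tau|^2+o(1).
\end{equation}

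If $W\ne0$ and $|Z_\tau|\le r$, then $\tau=n$ and $\|X-\varphi\|\le r+\eps S+o(1)<\delta/2$, so $\|X-\gamma\|<\delta$. If $|Z_\tau|>r$, then $\frac\beta2|Z_\tau|^2>I_\theta+T$. Thus \eqref{EW} and \eqref{pathwise} yield
$$
1\le e^{(I_\theta+\kappa T+o(1))/\eps}\,\PP\{\|X-\gamma\|<\delta\}+e^{(-(1-\kappa)T+o(1))/\eps}.
$$
The last term tends to zero, so the lower limit in the statement is at least $-I_\theta-\kappa T$. Let $\kappa\to0$, and then $\theta\to1$.
\end{proof}

\subsection{The upper bound}

For $\gamma\in\mathcal A$ and a bounded measurable function $\lambda:[0,T]\to\R^d$, put
$$
F_\lambda(\gamma)=\int_0^T\big[\lambda(t)\cdot\dot\gamma(t)-H(\gamma(t),\lambda(t))\big]\,dt .
$$

\begin{lemma}\label{l_dual}
For $\gamma\in\mathcal A$ we have $I(\gamma)=\sup\{F_\lambda(\gamma):\lambda\in C^1([0,T];\R^d)\}$.
\end{lemma}

\begin{proof}
Clearly $F_\lambda\le I$. Let $\lambda^1=0,\lambda^2,\dots$ be dense in $\R^d$. By monotone convergence,
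$$
\int_0^T\max_{j\le n}\big[\lambda^j\cdot\dot\gamma-H(\gamma,\lambda^j)\big]\,dt\to I(\gamma)\qquad\text{as }n\to\infty .
$$
Each of these integrals equals $F_\lambda(\gamma)$ for a measurable $\lambda(\cdot)$ with finitely many values. Mollify this function and use dominated convergence.
\end{proof}

\begin{proposition}\label{p_up}
Assume \eqref{start}. If $\gamma\in\mathcal A$ and $M<I(\gamma)$, then for some $r>0$
$$
\limsup_{\eps\to0}\eps\log\PP\{\|X-\gamma\|<r\}\le-M .
$$
\end{proposition}

\begin{proof}
Choose $\lambda\in C^1$ with $F_\lambda(\gamma)>M$. For $f\in\mathbf D$ and $n=\lfloor T/h\rfloor$, let
$$
\Sigma_h(f)=\sum_{k<n}\big[\lambda(t_k)\cdot(f(t_{k+1})-f(t_k))-hH(f(t_k),\lambda(t_k))\big].
$$
Then $\Sigma_h(\gamma)\to F_\lambda(\gamma)$ as $h\to0$. Summation by parts gives
$$
|\Sigma_h(f)-\Sigma_h(\gamma)|\le(2\|\lambda\|+T\|\dot\lambda\|)\,\|f-\gamma\|+T\|H(f,\lambda)-H(\gamma,\lambda)\| .
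$$
As $H$ is continuous, there is $r\in(0,1)$ such that $\Sigma_h(f)>M$ for all $f$ with $\|f-\gamma\|<r$ and all small $h$.

Take $R$ from Proposition \ref{p_step} with $\rho=\|\gamma\|+\|\lambda\|+1$ and an arbitrary $\kappa>0$. For small $\eps$, almost surely, for all $k$,
$$
-G(X_k,X_k/\eps)\le-L(X_k,0)+\kappa\le H(X_k,\lambda(t_k))+\kappa .
$$
Before the first jump, the first inequality follows from \eqref{start}. After it, the inequality follows from Proposition \ref{p_H}(ii): the jumps have densities, so almost surely $X/\eps$ never jumps into $\mathcal N$. Applying \eqref{step_up} $n$ times, we get
$$
e^{M/\eps}\,\PP\{\|X-\gamma\|<r\}\le\E\big[e^{\Sigma_h(X)/\eps};\ |X_k|\le\rho\text{ for all }k<n\big]\le e^{2\kappa T/\eps}.
$$
Since $r$ does not depend on $\kappa$, the statement follows.
\end{proof}

\begin{lemma}\label{l_tight}
For every $M>0$ there is a set $\mathcal K_M\subset\mathcal A$, compact in the uniform norm, such that for all $r>0$
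$$
\limsup_{\eps\to0}\eps\log\PP\Big\{\inf_{\gamma\in\mathcal K_M}\|X-\gamma\|\ge r\Big\}\le-M .
$$
\end{lemma}

\begin{proof}
The variables $V_k=V(k+1)-V(k)$ are independent and identically distributed. For integers $j\ge0$ put $b_j=\log(2^j\,\E e^{jV_0})$, and let $\Psi(v)=\sup_{j}(jv-b_j)\ge0$. Then $\E e^{\Psi(V_0)}\le\sum_j2^{-j}=2$. With $n=\lceil T/\eps\rceil$, Chebyshev's inequality shows that
\begin{equation}\label{good}
\eps\sum_{k<n}\Psi(V_k)\le M+T
\end{equation}
holds except on an event of probability at most $2^ne^{-(M+T)/\eps}$. For small $\eps$ this is less than $e^{-M/\eps}$.

Let $\mathcal K_M$ be the set of curves with $\gamma(0)=x_0$ such that
$$
j\sum_i|\gamma(q_i')-\gamma(q_i)|\le M+T+b_j\sum_i(q_i'-q_i)
$$
for all $j\ge1$ and all finite families of disjoint intervals $(q_i,q_i')\subset[0,T]$. This set is closed, and its elements are absolutely continuous with a common modulus. By the Arzel\`a--Ascoli theorem it is compact.

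Let $\widehat X$ be the polygon that coincides with $X$ at the times $k\eps$. By \eqref{dom}, its speed on $(k\eps,(k+1)\eps)$ is at most $V_k$, and $jV_k\le\Psi(V_k)+b_j$. Hence \eqref{good} implies that $\widehat X\in\mathcal K_M$ and that
$$
\|X-\widehat X\|\le\eps\max_{k<n}V_k\le\frac{M+T+\eps b_j}j\qquad\text{for all }j\ge1 .
$$
For a fixed large $j$ and all small $\eps$, the right-hand side is less than $r$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{t_main}]
Uniform convergence implies Skorokhod convergence. Thus open and closed subsets of $\mathbf D$ are, respectively, open and closed in the uniform norm, and uniformly compact sets are compact in $\mathbf D$. We may therefore work with the uniform norm.

The bound \eqref{LB} follows from Proposition \ref{p_low}.

Let $I(\gamma)\le M$. Then $\gamma\in\mathcal K_{M+1}$, since otherwise Proposition \ref{p_low} and Lemma \ref{l_tight} would give contradictory estimates for a small ball around $\gamma$. For $\lambda\in C^1$, integration by parts shows that $F_\lambda$ is continuous on $\mathcal A$ in the uniform norm. By Lemma \ref{l_dual}, the set $\{I\le M\}$ is then a closed subset of $\mathcal K_{M+1}$, so it is compact.

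Assume \eqref{start}. Let $\mathcal C$ be closed and $0<M<\inf_{\mathcal C}I$; if the infimum is zero, there is nothing to prove. Every $\gamma\in\mathcal K_M$ is the centre of an open ball $B$ such that
$$
\limsup_{\eps\to0}\eps\log\PP\{X\in\mathcal C\cap B\}\le-M .
$$
For $\gamma\in\mathcal C$ this is Proposition \ref{p_up}, and for $\gamma\notin\mathcal C$ we take $B$ disjoint from $\mathcal C$. Finitely many of these balls cover $\mathcal K_M$, and their union contains the $r$-neighbourhood of $\mathcal K_M$ for some $r>0$. Lemma \ref{l_tight} now gives $\limsup\eps\log\PP\{X\in\mathcal C\}\le-M$, and \eqref{UB} follows.

Conversely, by \eqref{ass_c} the probability that $X$ stays at $x_0$ on $[0,T]$ equals
$$
\exp\big\{-T\,\big(G(x_0,x_0/\eps)+o(1)\big)/\eps\big\}.
$$
The constant path forms a closed set, and its rate is $TL(x_0,0)$. So \eqref{UB} implies \eqref{start}.
\end{proof}

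\begin{remark}
The properties of the Lagrangian announced in the introduction of \cite{PPZ} are also easy to recover. The function $L(x,\cdot)$ is convex by definition. It is super linear because $H$ is bounded for bounded $\lambda$. If $a$ charges every half-space, then for some $c>0$
$$
A_{x,\lambda}1\ge\frac{\Lambda^-}2\int_{\R^d}a(-z)(\lambda\cdot z)_+^2\,dz-\Lambda^+\ge c|\lambda|^2-\Lambda^+ .
$$
Hence $\partial_tu\ge(c|\lambda|^2-\Lambda^+)u$, and $H\ge c|\lambda|^2-\Lambda^+$ by Lemma \ref{l_growth}. For bounded $\zeta$ the supremum defining $L$ can then be restricted to a fixed ball, so $L$ is finite and continuous.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bla} Blackwell, D. An analog of the minimax theorem for vector payoffs. {\it Pacific J. Math.}, {\bf 6} (1956), 1--8.

\bibitem{BB} Borovkov, A.A., Borovkov, K.A. On large deviation principles for general random processes. arXiv:2604.27485 (2026).

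\bibitem{DZ} Dembo, A., Zeitouni, O. {\it Large Deviations Techniques and Applications}. Springer, 1998.

\bibitem{DE} Dupuis, P., Ellis, R.S. {\it A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.

\bibitem{FK} Feng, J., Kurtz, T.G. {\it Large Deviations for Stochastic Processes}. Math. Surveys and Monographs {\bf 131}, AMS, 2006.

\bibitem{Kif} Kifer, Yu. Large deviations and adiabatic transitions for dynamical systems and Markov processes in fully coupled averaging. arXiv:0710.2405 (2007).

\bibitem{KS} Kraaij, R.C., Schlottke, M.C. A large deviation principle for Markovian slow-fast systems. arXiv:2011.05686 (2020).

\bibitem{PPZ} Piatnitski, A., Pirogov, S., Zhizhina, E. Large deviations for Markov jump processes in periodic and locally periodic environments. {\it Ann. Appl. Probab.}, {\bf 32} (2022), 4611--4641; preprint arXiv:2006.11128 (2020).

\bibitem{PR} Piatnitski, A., Rybalko, V. Homogenization of nonlocal spectral problems. arXiv:2401.16576 (2024).

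\bibitem{PZ} Piatnitski, A., Zhizhina, E. Homogenization of biased convolution type operators. {\it Asymptotic Analysis}, {\bf 115} (2019), 241--262.

\bibitem{Puh} Puhalskii, A. The method of stochastic exponentials for large deviations. {\it Stoch. Proc. Appl.}, {\bf 54} (1994), 45--70.

\bibitem{Ver} Veretennikov, A.Yu. On large deviations in the averaging principle for SDEs with a ``full dependence''. {\it Ann. Probab.}, {\bf 27} (1999), 284--296.

\bibitem{Wen} Wentzell, A.D. {\it Limit Theorems on Large Deviations for Markov Stochastic Processes}. Kluwer, 1990.

\end{thebibliography}
\end{document}
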